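# Universal quantizations of nilpotent Slodowy slices via a normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Carnovale, Esposito and Topley determined when a finite $W$-algebra is the universal quantization of its nilpotent Slodowy slice. They also showed that conical symplectic singularities have universal equivariant quantizations. We derive both theorems from one normal form, obtained by linear algebra, without using Losev's universality theorem. The same argument proves their theorem on subregular slices in all non-simply-laced types.

## 1. Statements

We work over $\mathbb C$. Gradings and filtrations are non-negative with finite-dimensional pieces, and the degree zero piece of an algebra is $\mathbb C$.

Let $X=\operatorname{Spec}A$ be a *conical symplectic singularity*. This means that $A$ is a finitely generated normal graded Poisson domain with bracket of degree $-n<0$, and that the bracket comes from a symplectic form $\omega$ on $X^{\rm reg}$ which extends to a regular form on any resolution. Let $\Gamma$ be a reductive group acting rationally on $A$ by graded Poisson automorphisms.

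- A *Poisson deformation* over a graded commutative algebra $C$ is a flat graded Poisson $C$-algebra $\mathcal A$, with bracket of degree $-n$, together with a graded Poisson isomorphism $\mathcal A/C_+\mathcal A\cong A$.
- A *quantization* over a filtered commutative algebra $B$ is a filtered $B$-algebra $Q$ with $[Q_i,Q_j]\subset Q_{i+j-n}$, together with an identification making $\operatorname{gr}Q$ a Poisson deformation over $\operatorname{gr}B$.
- A *$\Gamma$-structure* on either is a rational action of $\Gamma$ by graded Poisson, respectively filtered, automorphisms which are linear over the base and induce the given action on $A$.

Isomorphism classes of objects with $\Gamma$-structure form functors $\mathrm{PD}_{A,\Gamma}$ and $\mathrm Q_{A,\Gamma}$ of the base. An object is *universal* if every other is isomorphic to its base change along a unique graded, respectively filtration-preserving, homomorphism.

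**Theorem A** ([ACET, Theorem 1.1]).

1. *The functors $\mathrm{PD}_{A,\Gamma}$ and $\mathrm Q_{A,\Gamma}$ have universal elements.*
2. *A $\Gamma$-quantization is universal if and only if its associated graded is universal.*
3. *The universal base $B$ of $\mathrm Q_{A,\Gamma}$ is split: its filtration comes from a grading. The filtered automorphisms of $B$ inducing the identity on $\operatorname{gr}B$ form a unipotent algebraic group. This group acts freely and transitively on the universal elements over $B$ with a given associated graded.*

Now let $\mathfrak g\cong\mathfrak g^*$ be a simple Lie algebra of rank $r$, with adjoint group $G$ and nilpotent cone $\mathcal N$. For an $\mathfrak{sl}_2$-triple $(e,h,f)$, put $S=e+\mathfrak g^f$ and $X=S\cap\mathcal N$. Let $U(\mathfrak g,e)$ be the finite $W$-algebra. Call $e$ *exceptional* if it is

- regular, or
- subregular in type $\mathsf B$, $\mathsf C$, $\mathsf F$ or $\mathsf G$, or
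- of type $\mathsf C$ with two Jordan blocks, or
- in the 8-dimensional orbit of $\mathsf G_2$.

**Theorem B** ([ACET, Theorem 1.2]). *The algebra $U(\mathfrak g,e)$ is a universal quantization of $\mathbb C[X]$ over $Z(\mathfrak g)\cong\mathbb C[\mathfrak h^*/W]$ if and only if $e$ is not exceptional. In that case every quantization of $\mathbb C[X]$ over $\mathbb C$ is a central quotient $U(\mathfrak g,e)^\lambda$.*

Finally, let $\mathfrak g_0$ have type $\mathsf B_\ell,\mathsf C_\ell,\mathsf F_4$ or $\mathsf G_2$, and let $\mathfrak g$ have type $\mathsf A_{2\ell-1},\mathsf D_{\ell+1},\mathsf E_6$ or $\mathsf D_4$ respectively. Take $e_0$ and $e$ subregular, with slices $S_0\supset X_0$ and $S\supset X$. Let $\Gamma_0$ be Slodowy's lift of the folding group to automorphisms of $\mathfrak g$ fixing $(e,h,f)$ [Sl, §8.8].

**Theorem C.** *For $A=\mathbb C[X]$, the algebras $\mathbb C[S_0]$ and $U(\mathfrak g_0,e_0)$ are universal elements of $\mathrm{PD}_{A,\Gamma_0}$ and $\mathrm Q_{A,\Gamma_0}$.*

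*On conventions.* In [ACET] filtered bases are finitely generated and split. Our results restrict to that category, since it contains the universal base. That paper also requires maps of bases to be strictly filtered. This requirement has to be dropped for classifying maps to exist: consider the base change of $U(\mathfrak{sl}_2)$ sending the Casimir to $y\in\mathbb C[y]$, where $\deg y=1$.

## 2. The known proof and what is new

The only earlier proof of Theorems A and B that I know is that of [ACET]. It uses the following three steps, each of which is replaced here.

1. **Losev's universality theorem** [Lo, Theorem 3.4, Proposition 3.5]. Its proof lifts Namikawa's Weyl group to a quantization, constructs a finite type scheme of deformation data, and analyses a unipotent group action on that scheme. We use three short inductions (Proposition 2) and a descent to a subalgebra (Proposition 4).
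2. **The equivariant theory** [ACET, §§2.6–2.7]. It uses algebraic automorphism groups of families, and Mostow's theorem on existence and conjugacy of Levi subgroups. We only choose certain linear complements to be $\Gamma$-stable.
3. **The universality criterion of Lehn, Namikawa and Sorger** [LNS, Theorem 1.2]. Their treatment studies the crepant resolutions of $S\times_{\mathfrak h/W}\mathfrak h$ and their nef cones. We restrict a single section of a coherent sheaf to a subregular slice (Lemma 5).

Theorem C was proved in [ACET, Theorem 1.3] for $\mathsf B_\ell$, $\mathsf F_4$, and $\mathsf C_\ell$ with $\ell$ even, and was conjectured there in general. Type $\mathsf C$ was completed in [AT]. The proof below is uniform, and the case $\mathsf G_2$ is new to my knowledge.

Several ideas are borrowed. The interpolation $ab-ba=\hbar\{a,b\}$ and the study of negative degree Poisson derivations both occur in [Lo]. The interpolation is also known as the Beilinson–Drinfeld operad; see [BN] for its obstruction theory. Normalizing against a complement to the coboundaries is Kuranishi's method [Ku]. A restriction to subregular points is used, for cohomology, in [LNS, Proposition 5.3].

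### Quoted results

We do not reprove the following geometric inputs. All are also used by [ACET], directly or through its references. None of them asserts that a quantization is universal.

Let $T$ be the vector space of isomorphism classes of ungraded Poisson deformations of $A$ over $\mathbb C[\epsilon]/\epsilon^2$. A Poisson deformation over $C$ has a Kodaira–Spencer map $\kappa:(C_+/C_+^2)^*\to T$. Forgetting the bracket maps $T$ to the space $T^1_X$ of ordinary first-order deformations. Write $\bar\kappa$ for the composite.

**(N)** (Namikawa [Na, §5]; see also [LNS, §2] and [Lo, §2.4].) There is a Poisson deformation $\mathcal A_u$, over a positively graded polynomial ring $C_u$ in finitely many variables, for which $\kappa$ is bijective. If $Y\to X$ is a projective symplectic resolution, then $\dim T=b_2(Y)$.

**(E)** ([BK]; [Lo, Proposition 3.3(1) and §2.4].) For some injective graded homomorphism $C_u\to C'$, the deformation $\mathcal A_u\otimes_{C_u}C'$ is the associated graded of a quantization over $C'$. This is only an existence statement. It is obtained by taking global sections of a Bezrukavnikov–Kaledin quantization.

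**(S)** (Standard facts on slices [Sl, P1, P2, GG, Gi].)

- The action map $G\times S\to\mathfrak g$ is smooth. The basic invariants $F:\mathfrak g\to\mathbb C^r$ restrict to a flat map on $S$, with scheme-theoretic zero fibre $X$.
- With the Kazhdan grading, $X$ is a conical symplectic singularity with $n=2$. The Springer resolution restricts to a projective symplectic resolution of $X$, homotopy equivalent to the Springer fibre $\mathcal B_e$.
- The algebra $U(\mathfrak g,e)$ has centre $Z(\mathfrak g)$. Its associated graded is the Poisson $\mathbb C[\mathfrak g]^G$-algebra $\mathbb C[S]$. Automorphisms of $\mathfrak g$ fixing the triple act compatibly on all these objects.

**(BS)** (Brieskorn, Slodowy [Sl, §§8.4, 8.7, 8.8].) For a simply-laced subregular slice, $\bar\kappa:\mathbb C^r\to T^1_X$ is bijective. In the setting of Theorem C, $\Gamma_0$ also acts on $\mathfrak g_0$ by inner automorphisms fixing the triple. There is a $\mathbb C^\times\times\Gamma_0$-equivariant isomorphism $X_0\cong X$, and $\bar\kappa$ for $S_0$ is a bijection onto $(T^1_X)^{\Gamma_0}$. In particular, $\bar\kappa$ is injective for every subregular slice.

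**(Sp)** ([LNS, Theorem 1.3, Proposition 5.3].) The Betti number $b_2(\mathcal B_e)$ equals $r$ if and only if $e$ is not exceptional.

## 3. The normal form

We need one known lemma [Lo, §2.5]. We include the standard argument; compare [Od, Lemma 3.2].

**Lemma 1.** *Every Poisson derivation $\xi$ of $A$ of degree $-k<0$ equals $\{u,-\}$ for some $u\in A_{n-k}$.*

*Proof.* The form $\alpha=\iota_\xi\omega$ on $X^{\rm reg}$ is closed and has weight $n-k$. If $E$ is the Euler field, Cartan's formula gives $(n-k)\alpha=d(\iota_E\alpha)$. By normality $\iota_E\alpha\in A_{n-k}$, which settles the case $k\ne n$.

Let $k=n$. Since $\xi$ is locally nilpotent, it integrates together with $E$ to an action of $\mathbb G_a\rtimes\mathbb C^\times$. Take an equivariant resolution $Y\to X$ [Ko, 3.9.1, 3.36]. Both $\xi$ and $\omega$ extend to $Y$, so $\alpha$ does too.

The Stein space $X$ has rational singularities [Be, Proposition 1.3], so $H^1(Y^{\rm an},\mathcal O)=0$. Holomorphic functions on $Y$ descend to the contractible space $X$, so the invertible ones have logarithms. The exponential sequence now gives $H^1(Y,\mathbb Z)=0$.

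Hence $\alpha=d\varphi$ for a holomorphic function $\varphi$ on $X$. As $\alpha$ has weight zero, we may average $\varphi$ over the unit circle. Then $\varphi$ is $\mathbb C^\times$-invariant, hence constant. So $\xi=0$. ∎

### Families

Let $R$ be a graded commutative algebra and let $\hbar\in R_n$. A *family* over $(R,\hbar)$ is a free graded $R$-module $M$ with an $R$-bilinear associative product of degree $0$ and an $R$-bilinear Lie bracket of degree $-n$, satisfying
$$\{a,bc\}=\{a,b\}c+b\{a,c\},\qquad ab-ba=\hbar\{a,b\},\tag{1}$$
together with a graded Poisson isomorphism $M/R_+M\cong A$. We define $\Gamma$-structures as before. A unit exists automatically: multiplication on either side by the lift of $1$ to $M_0$ is idempotent and bijective, hence the identity.

Flat graded modules are free, so families over $(R,0)$ are exactly Poisson deformations over $R$.

Quantizations over $B$ are exactly families over $(\operatorname{Rees}B,t^n)$, where $\operatorname{Rees}B=\bigoplus B_it^i$. Indeed, $\operatorname{Rees}Q$ carries the bracket $t^{-n}[a,b]$, and lifting a homogeneous basis of $\operatorname{gr}Q$ shows that it is free. Conversely, a family $M$ over this base has no $t$-torsion. So it is the Rees algebra of $M/(t-1)M$, and (1) determines its bracket. This correspondence respects base change and $\Gamma$-structures. Taking $\operatorname{gr}$ becomes the base change $t\mapsto0$.

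### Linear algebra

Let $V^1_k$ be the space of linear maps $A\to A$ of degree $-k$. Let $V^2_k$ be the space of pairs of bilinear maps $A\times A\to A$ of degrees $-k$ and $-k-n$.

A graded linear section $A\to M$ identifies $M$ with $A\otimes R$. The product and bracket then form a series
$$\mu=\mu_0+\mu_1+\cdots,\qquad \mu_k=(\phi_k,\psi_k)\in V^2_k\otimes R_k,$$
where $\mu_0$ is the structure of $A$. We call $k$ the *order*. Isomorphisms of families are series $g=1+g_1+\cdots$ with $g_k\in V^1_k\otimes R_k$, acting by $(g\mu)(a,b)=g\,\mu(g^{-1}a,g^{-1}b)$. On given arguments, each such series has only finitely many nonzero terms.

If $g=1+g_k+(\text{higher order})$, then $g\mu$ and $\mu$ agree in orders below $k$, and
$$(g\mu)_k=\mu_k+dg_k,\qquad (d\xi)(a,b)=\xi\mu_0(a,b)-\mu_0(\xi a,b)-\mu_0(a,\xi b).\tag{2}$$
The kernel of $d:V^1_k\to V^2_k$ consists of Poisson derivations.

The axioms of a family are associativity, skew-symmetry, the Jacobi identity and (1). Evaluate them on elements of $A$ and take the part of order $k\ge1$. The result has the form
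$$L\mu_k=N_k(\hbar,\mu_1,\dots,\mu_{k-1}).\tag{3}$$
Here $L:V^2_k\to V^3_k$ is a linear map depending only on $A$, with values in a space $V^3_k$ of tuples of homogeneous multilinear maps. The right side consists of composites of $\mu_i$ and $\mu_{k-i}$ for $0<i<k$, and of the term $\hbar\psi_{k-n}$, which is zero if $k<n$. For example, associativity and the commutator identity read
$$\phi_k(ab,c)+\phi_k(a,b)c-\phi_k(a,bc)-a\phi_k(b,c)=\sum_{0<i<k}\big(\phi_i(a,\phi_{k-i}(b,c))-\phi_i(\phi_{k-i}(a,b),c)\big),$$
$$\phi_k(a,b)-\phi_k(b,a)=\hbar\,\psi_{k-n}(a,b).$$

The key point is that **$\hbar$ does not occur in $L$**, because it has positive degree. Thus $\ker L$ consists of those $\nu$ for which $\mu_0+\epsilon\nu$ is a first-order *Poisson* deformation. In particular $Ld=0$. Choose decompositions
$$V^1_k=\ker d\oplus J_k,\qquad V^2_k=dV^1_k\oplus H_k\oplus K_k,\qquad \ker L=dV^1_k\oplus H_k.$$

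We can and do choose them $\Gamma$-stable. Indeed, each $V^i_k$ is a product of finite-dimensional representations, hence the dual of a semisimple one. Each component of $d$ or $L$ depends on finitely many components of its argument. So $V^1_k\to V^2_k\to V^3_k$ is the dual of a complex of semisimple representations. Split that complex and dualize.

The natural map $\bigoplus_{k\ge1}H_k\to T$ is injective, since the homogeneous components of a coboundary are coboundaries. Its image contains the Kodaira–Spencer class of any homogeneous tangent vector to a graded deformation. By (N), therefore,
$$T=\bigoplus_{k\ge1}H_k,$$
and this space is finite-dimensional.

Call a family $\mu$ *normal* if $\mu_k\in(H_k\oplus K_k)\otimes R_k$ for all $k\ge1$. Its *period* is the collection $p=(p_k)$ of its components $p_k\in H_k\otimes R_k$.

**Proposition 2.** *Fix $(R,\hbar)$.*

(a) *Every family is isomorphic to a normal one. A family with $\Gamma$-structure is equivariantly isomorphic to a normal one on which $\Gamma$ acts through the first factor of $A\otimes R$.*

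(b) *Isomorphic normal families are equal.*

(c) *A normal family is determined by its period. If a graded subalgebra $R'\subset R$ contains $\hbar$, and $p_k\in H_k\otimes R'_k$ for all $k$, then $\mu_k\in V^2_k\otimes R'_k$ for all $k$.*

*Proof.* (a) Suppose $\mu$ is normal in orders below $k$. There is a unique $g_k\in J_k\otimes R_k$ with $\mu_k+dg_k\in(H_k\oplus K_k)\otimes R_k$. By (2), applying $1+g_k$ makes $\mu$ normal through order $k$. The composite of these transformations converges order by order.

Given a $\Gamma$-structure, start from an equivariant section $A\to M$, which exists because $\Gamma$ is reductive. Then $\mu$ is invariant, and by uniqueness so is each $g_k$.

(b) Let $\mu$ and $\mu'=g\mu$ be normal, with $g=1+g_k+(\text{higher order})$. They agree in orders below $k$. By (2), $dg_k=\mu'_k-\mu_k$ lies in $(H_k\oplus K_k)\otimes R_k$, so $dg_k=0$. By Lemma 1, $g_k=\psi_0(u,-)$ for some $u\in A_{n-k}\otimes R_k$.

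Put $\delta=\{u,-\}$, using the full bracket of $\mu$. This is an $R$-linear degree zero derivation of both operations, and $\delta=g_k+(\text{higher order})$. It raises order and preserves degree, so it is locally nilpotent. Hence $\exp(-\delta)$ is an automorphism of $\mu$. Now $g\exp(-\delta)$ takes $\mu$ to $\mu'$ and equals $1$ through order $k$. By induction, $\mu$ and $\mu'$ agree in every order.

(c) The map $L$ kills $H_k$ and is injective on $K_k$. Let $\sigma_k$ be a linear left inverse of $L|_{K_k}$. Then (3) gives
$$\mu_k=p_k+\sigma_kN_k(\hbar,\mu_1,\dots,\mu_{k-1}).$$
Both claims follow by induction. ∎

By (a) and (b), every family has a well-defined period. Put
$$P=\operatorname{Sym}(T^*),\qquad P_\Gamma=\operatorname{Sym}\big((T^\Gamma)^*\big),$$
with $H_k^*$ in degree $k$. A period is the same as a graded homomorphism $P\to R$. A $\Gamma$-invariant period is the same as a graded homomorphism $P_\Gamma\to R$.

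**Corollary 3.** *The period defines an injection, compatible with base change,*
$$\{\text{families with }\Gamma\text{-structure over }(R,\hbar)\}/\!\cong\ \longrightarrow\ \operatorname{Hom}_{\rm gr}(P_\Gamma,R).\tag{4}$$
*For a Poisson deformation with $\Gamma$-structure over a graded polynomial ring, the period $P_\Gamma\to R$ is an isomorphism if and only if $\kappa$ is a bijection onto $T^\Gamma$.*

*Proof.* By (a), the period of a family with $\Gamma$-structure is invariant. By (a) and (c), it determines the family together with its $\Gamma$-structure. Base change preserves normality, so it commutes with periods.

Let $\hbar=0$, and let $v\in(R_+/R_+^2)^*$ be supported in degree $k$. For normal $\mu$, the induced first-order deformation is $\mu_0+\epsilon\,v(\mu_k)$, and
$$v(\mu_k)\in\ker L\cap(H_k\oplus K_k)=H_k.$$
Thus $\kappa(v)=v(p_k)$, so $\kappa$ is the transpose of the linear part of the period. A graded homomorphism between positively graded polynomial rings is an isomorphism exactly when its linear part is. ∎

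## 4. Proof of Theorem A

**Proposition 4.** *The map (4) is bijective.*

*Proof.* First let $\Gamma$ be trivial. The quantization in (E) has a period $p:P\to\operatorname{Rees}C'$. Modulo $t$, this is the period of $\mathcal A_u\otimes_{C_u}C'$. By (N) and Corollary 3, the latter is the injective map $P\cong C_u\hookrightarrow C'$.

Let $s$ be a variable of degree $n$, and extend $p$ to
$$\Phi:P[s]\to\operatorname{Rees}C',\qquad s\mapsto t^n.$$
Then $\Phi$ is injective. Indeed, if $\Phi(s^jq)=0$ with $q|_{s=0}\ne0$, cancelling $t^{nj}$ and setting $t=0$ gives a contradiction.

By Proposition 2(c), the normal form of our quantization is defined over the image of $\Phi$. We obtain a family over $(P[s],s)$ whose period is the inclusion $P\to P[s]$. Any graded homomorphism $P\to R$ extends to $P[s]$ by $s\mapsto\hbar$, and is then the period of the corresponding base change.

Now let $\Gamma$ be arbitrary, and let $\mu$ be the normal family with a given invariant period. For $\gamma\in\Gamma$, the family $\gamma\mu$ is normal and has the same period. So $\gamma\mu=\mu$ by Proposition 2(c), and the action on $A\otimes R$ is a $\Gamma$-structure. ∎

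Filter $P_\Gamma$ by degree. Graded homomorphisms $P_\Gamma\to\operatorname{Rees}B$ are the same as filtered homomorphisms $P_\Gamma\to B$. Proposition 4 therefore gives natural bijections
$$\mathrm{PD}_{A,\Gamma}(C)=\operatorname{Hom}_{\rm gr}(P_\Gamma,C),\qquad \mathrm Q_{A,\Gamma}(B)=\operatorname{Hom}_{\rm filt}(P_\Gamma,B),\tag{5}$$
under which $Q\mapsto\operatorname{gr}Q$ becomes $p\mapsto\operatorname{gr}p$. This proves part 1.

By (5), an object is universal exactly when its period is an isomorphism. A filtered map $p$ is a filtered isomorphism exactly when $\operatorname{gr}p$ is an isomorphism. This proves part 2.

The universal base is $B\cong P_\Gamma=\mathbb C[x_1,\dots,x_m]$, which is split. Its automorphisms inducing the identity on $\operatorname{gr}B$ are the substitutions $x_i\mapsto x_i+(\text{terms of lower degree})$. They form a closed group of unitriangular matrices on a sufficiently large filtered piece of $B$, hence a unipotent algebraic group. By composition, this group acts freely and transitively on the filtered isomorphisms $p:P_\Gamma\to B$ with given $\operatorname{gr}p$. This proves part 3. ∎

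## 5. Proofs of Theorems B and C

**Lemma 5.** *If $e$ is not regular, then $\bar\kappa:\mathbb C^r\to T^1_X$ is injective for the slice $S$. Hence $\kappa$ is injective.*

*Proof.* Consider the $G$-equivariant coherent sheaf
$$\mathcal T=\operatorname{coker}\big(dF:\mathfrak g\otimes\mathcal O_{\mathcal N}\to\mathcal O_{\mathcal N}^{\,r}\big).$$
Each $v\in\mathbb C^r$ defines an invariant section of $\mathcal T$. At every $y\in S$ we have $\mathfrak g=[\mathfrak g,y]+\mathfrak g^f$, and $dF_y$ kills $[\mathfrak g,y]$. So $\mathcal T|_X$ is the cokernel of the Jacobian matrix of the complete intersection $X\subset S$. Its space of sections is therefore $T^1_X$, and $v|_X$ is the class $\bar\kappa(v)$ of the deformation $F=\epsilon v$.

Suppose $v|_X=0$. By invariance, $v$ pulls back to zero under the action map $G\times X\to\mathcal N$. This map is smooth, being a base change of $G\times S\to\mathfrak g$. So it is faithfully flat onto an open set $\Omega$, and $v|_\Omega=0$.

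The open set $\Omega$ is $G$-stable and contains $e$, which lies in the closure of the subregular orbit. Hence $\Omega$ contains the subregular and regular orbits. It therefore contains the whole nilpotent slice $X'$ at a subregular element. Thus $v|_{X'}=0$, and (BS) gives $v=0$. ∎

**Proof of Theorem B.** By (S), $U(\mathfrak g,e)$ is a quantization of $\mathbb C[X]$ over $Z(\mathfrak g)$. Its associated graded is $\mathbb C[S]$, over the polynomial ring $\mathbb C[\mathfrak g]^G$. By (5) and Corollary 3, it is universal if and only if $\kappa:\mathbb C^r\to T$ is bijective.

If $e$ is regular, then $X$ is a point and $T=0$, so $\kappa$ is not bijective. Otherwise $\kappa$ is injective by Lemma 5, and $\dim T=b_2(\mathcal B_e)$ by (N) and (S). By (Sp), $\kappa$ is bijective exactly when $e$ is not exceptional.

The last assertion of the theorem is the universal property for $B=\mathbb C$. ∎

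*Remark.* If one quantization has invertible period, the injectivity of (4) already makes it universal. So the "if" direction of Theorem B, and the description of quantizations over $\mathbb C$, do not need (E).

**Proof of Theorem C.** Identify $X_0$ with $X$ as in (BS). The two symplectic forms on the surface $X^{\rm reg}$ both have weight 2. Their ratio is a regular function of degree zero, hence a constant. After composing with an element of $\mathbb C^\times$, the identification is Poisson, and it is still equivariant.

The group $\Gamma_0$ acts on $\mathfrak g_0$ by inner automorphisms, so it fixes the invariant polynomials and $Z(\mathfrak g_0)$. By (S), $U(\mathfrak g_0,e_0)$ is therefore a $\Gamma_0$-quantization of $A$, with associated graded $\mathbb C[S_0]$.

For the simply-laced slice $S$, the map $\kappa$ is bijective by the proof of Theorem B, and $\bar\kappa$ is bijective by (BS). Hence the $\Gamma_0$-equivariant forgetful map $T\to T^1_X$ is bijective. By (BS) again, the map $\kappa$ for $S_0$ is a bijection onto $T^{\Gamma_0}$. Corollary 3 and (5) now show that $\mathbb C[S_0]$ and $U(\mathfrak g_0,e_0)$ are universal. ∎
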